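\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}

\title{Small and Large Quasi-Kernels via Acyclic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A \emph{quasi-kernel} of a digraph is an independent set from which every vertex is at distance at most two.
The \emph{large quasi-kernel conjecture} asks for a quasi-kernel $Q$ with $|N^+[Q]|\ge n/2$ in every $n$-vertex digraph.
In 2026, Rutschmann reached $n^{2/3-o(1)}$, and Wang and Chen then reached $\Omega(n^{3/4})$.
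We prove the bound $\Omega(n^{3/4}\ln^{1/13}n)$.

For the \emph{small quasi-kernel conjecture}, we deduce that every source-free digraph has a quasi-kernel of size
$n-\Omega(n^{4/5}\ln^{4/65}n)$. The previous best bound was $n-\Omega(n^{4/5})$.
\end{abstract}

\section{Introduction}

Our digraphs are finite and have no loops or parallel edges, but they may contain cycles of length two.
For a vertex set $S$, let $N^+[S]$ consist of $S$ and all heads of edges with tail in $S$, and put $N^+(S)=N^+[S]\setminus S$.
An independent set $Q$ in a digraph $D$ is a \emph{quasi-kernel} if $N^+[N^+[Q]]=V(D)$.
Chv\'atal and Lov\'asz~\cite{CL} prove that quasi-kernels always exist.
Two conjectures, one due to Erd\H{o}s and Sz\'ekely and one due to Spiro, ask for quantitative versions of this fact.

\begin{conjecture}[Small Quasi-Kernel Conjecture~\cite{ES}]
If an $n$-vertex digraph has no source, then one of its quasi-kernels has at most $n/2$ vertices.
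\end{conjecture}

\begin{conjecture}[Large Quasi-Kernel Conjecture~\cite{Spiro1}]
In any $n$-vertex digraph, some quasi-kernel $Q$ satisfies $|N^+[Q]|\ge n/2$.
\end{conjecture}

Ai, Gutin, Liu and Meng~\cite{AGLM} show that the two conjectures are equivalent.
Kostochka, Luo and Shan~\cite{KLS} verify the first for orientations of $4$-colorable graphs,
and Nguyen, Scott and Seymour~\cite{NSS} for split digraphs. The survey~\cite{Survey} lists further special cases.

For general digraphs, all known bounds are sublinear.
Rutschmann~\cite{Rutschmann} is the first to pass the exponent $1/2$: he obtains $\Omega(n^{2/3}/\ln^{2/3}n)$
for $|N^+[Q]|$ in the large problem and for $n-|Q|$ in the small one.
Spiro~\cite{Spiro2} improves these bounds to $\Omega(n^{2/3})$ and $\Omega(n^{3/4})$, respectively.
The best bounds so far are $\Omega(n^{3/4})$ and $\Omega(n^{4/5})$, due to Wang and Chen~\cite{WC}.

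\paragraph{Our contribution}
We improve both bounds of Wang and Chen by an unbounded factor. Below, $c$ and $C$ are positive absolute constants.

\begin{theorem}[Large Quasi-Kernel Conjecture]\label{thm:large}
Let $D$ be a digraph on $n\ge2$ vertices. Then $V(D)$ is covered by at most $Cn^{1/4}/\ln^{1/13}n$ sets of the form $N^+[Q]$ with $Q$ a quasi-kernel.
In particular, some quasi-kernel $Q$ has $|N^+[Q]|\ge c\,n^{3/4}\ln^{1/13}n$.
\end{theorem}

An argument of Spiro~\cite{Spiro2} turns the covering statement into a bound for the small problem.

\begin{theorem}[Small Quasi-Kernel Conjecture]\label{thm:small}
Every source-free digraph on $n\ge2$ vertices has a quasi-kernel $Q$ with $|Q|\le n-c\,n^{4/5}\ln^{4/65}n$.
\end{theorem}

The gain is a power of the logarithm. We do not improve the exponents $3/4$ and $4/5$, and both conjectures remain open.

Our proof builds on that of Wang and Chen, who count the quasi-kernels needed to dominate all independent sets of a given size.
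Quasi-kernels also dominate all \emph{acyclic} sets, and we may assume that there are no cycles of length two.
We show that an $n$-vertex digraph of this kind with maximum degree $\Delta$ has an acyclic set of size $\Omega(n\ln^{0.32}(\Delta)/\Delta)$,
and that this set can be chosen well spread out. The size bound is a weak form of a conjecture of Aharoni, Berger and Kfir~\cite{ABK}, which predicts order $n\ln(\Delta)/\Delta$.
These larger sets may be too rare to help in a direct count.
We therefore replace the count by a container argument, in which the size of the sets matters more than their number.

\section{Preliminaries}

A digraph is an \emph{oriented graph} if it has no cycle of length two.
The \emph{degree} and the closed neighborhood $N[v]$ of a vertex refer to the underlying undirected graph.
A set $U$ \emph{dominates} the vertices of $N^+[U]$. A set is \emph{acyclic} if it induces no directed cycle.
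The empty digraph has the quasi-kernel $\emptyset$.

\paragraph{CL steps}
We use the terminology of Rutschmann~\cite{Rutschmann}.

\begin{definition}
A \emph{CL step} at an independent set $I$ replaces a digraph $F$ by $F-N_F^+[I]$.
The result of any sequence of CL steps is a \emph{CL subgraph}.
A set or a vertex is \emph{extendable} in $F$ if some quasi-kernel of $F$ contains it.
\end{definition}

The next lemma is the argument of Chv\'atal and Lov\'asz, in the form used in~\cite{Rutschmann,Spiro2}.

\begin{lemma}\label{lem:CL}
Let $G$ arise from $F$ by CL steps at $I_1,\dots,I_t$.
Every quasi-kernel of $G$ lies in a quasi-kernel of $F$ that dominates $I_1\cup\dots\cup I_t$.
In particular, every acyclic set of $F$ is dominated by a quasi-kernel of $F$.
\end{lemma}
\begin{proof}
If $Q$ is a quasi-kernel of $F-N^+[I]$, then $Q\cup(I\setminus N^+(Q))$ is a quasi-kernel of $F$ that dominates $I$. Apply this to $I_t,\dots,I_1$ in turn.
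For the last claim, order the acyclic set so that all its edges point backwards, and perform CL steps at its vertices in this order.
\end{proof}

\paragraph{The results of Wang and Chen}
For a non-empty digraph $D$, let $X$ be its set of extendable vertices, and put
\[
\ell=|X|,\qquad r=\max_Q|N^+[Q]\cap X|,\qquad T=\ell/r,
\]
where $Q$ ranges over the quasi-kernels of $D$.
For a CL subgraph $F$, put $X_F=X\cap V(F)$, and let $M(F)$ be the number of inclusion-maximal quasi-kernels of $F$.
By Lemma~\ref{lem:CL}, an extendable set of $F$ lies in $X_F$ and dominates at most $r$ vertices of $X$.

\begin{lemma}[{\cite[Proposition 5.1, Lemmas 4.1 and 4.2]{WC}}]\label{lem:WC}
There is an absolute constant $C_0$ for which the following hold.
\begin{enumerate}[(1),noitemsep]
\item $T^3\le C_0r$.
\item If $T\ge16$, then $D$ has a CL subgraph $H$ with $|X_H|\ge3\ell/4$ such that $\ln M(F)\le C_0r/T$ for all CL subgraphs $F$ of $H$.
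\item Let $F$ be a CL subgraph of $D$, let $s\ge1$, and let $W\subseteq X_F$ satisfy $|N_F^+[v]\cap X|\le s$ for all $v\in W$.
Then $F$ has a CL subgraph $G$ disjoint from $W$ with
\[
|X_F|-|X_G|\le C_0r\Big(1+s^{3/7}+\sqrt{s\ln M(F)/r}\Big)\ln(2\ell).
\]
\end{enumerate}
\end{lemma}

\paragraph{Probabilistic tools}
If $Z$ is binomial or hypergeometric with mean at most $\mu$, then the standard tail bounds give, for $k>0$,
\begin{equation}\label{eq:tails}
\Prob(Z\ge2\mu)\le e^{-\mu/3}\qquad\text{and}\qquad\Prob(Z\ge k)\le(e\mu/k)^k.
\end{equation}

We also use multiplicative weights, in the following form, which we call the \emph{reweighting rule}.
Let $\omega$ be a random element of a finite set $\cR$, and let $0<q<1$.
We make $t$ choices in turn, and each element of $\cR$ either \emph{catches} a given choice or does not.
Let $c(\omega)$ count the choices caught by $\omega$ so far.
Before each choice, we reweight the original law of $\omega$ by the factor $q^{-c(\omega)}$ and normalize.
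Suppose that we always make a choice that is caught with probability at most $q$ under this new law.
Then $\E\,q^{-c(\omega)}$, taken under the original law, at most doubles in each step, so at the end
\begin{equation}\label{eq:reweight}
\E\,q^{-c(\omega)}\le2^t.
\end{equation}
If the original law is uniform, it follows that
\begin{equation}\label{eq:catches}
c(\omega)\le\frac{\ln|\cR|+t}{\ln(1/q)}\qquad\text{for every }\omega\in\cR.
\end{equation}

\section{Large Quasi-Kernel Conjecture}

Theorem~\ref{thm:large} follows from a strengthening of Lemma~\ref{lem:WC}(1).

\begin{proposition}\label{prop:main}
If $D$ is an oriented graph and $T$ is sufficiently large, then $r\ge T^3\ln^{4/13}T$.
\end{proposition}

The assumption that $D$ is oriented enters only through the next lemma, which we prove in Section~\ref{sec:acyclic}.

\begin{lemma}\label{lem:acyclic}
Let $\Delta$ be sufficiently large, and let $G$ be an $n$-vertex oriented graph of maximum degree at most $\Delta$.
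Let $B$ be a random subset of $V(G)$ that always has size at most $n/64000$.
For every positive integer $k\le n\ln^{0.32}(\Delta)/\Delta$, there is an acyclic set $S$ of size $k$ with
\[
\Prob\big(|S\cap B|\ge k/250\big)\le2\exp\big(-k/(1000\Delta^3)\big).
\]
\end{lemma}

We begin by deducing the theorem from the proposition.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Delete one edge from each cycle of length two. Every quasi-kernel of the resulting digraph is a quasi-kernel of $D$, so we may assume that $D$ is oriented.

Put $h(y)=y^{1/4}/\ln^{1/13}(y+1)$. For $y\ge1$, the function $h(y)/y^{1/10}$ is increasing and at least $1$.
Every non-empty oriented graph has $T=O(h(\ell))$. This is clear if $T$ is bounded or $T\le\ell^{1/5}$.
Otherwise it follows from Proposition~\ref{prop:main}, which gives $\ell=rT\ge T^4\ln^{4/13}T$.

Now repeatedly perform a CL step at a quasi-kernel that dominates as many extendable vertices of the current digraph as possible.
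By Lemma~\ref{lem:CL}, no step creates new extendable vertices.
So their number drops from at most $n/2^i$ to at most $n/2^{i+1}$ within $O(h(n/2^i))=O(2^{-i/10}h(n))$ steps.
After $O(h(n))$ steps there is no extendable vertex, and hence no vertex at all.
By Lemma~\ref{lem:CL}, each deleted set is dominated by a quasi-kernel of $D$.
\end{proof}

\subsection{Layers and Containers}

Until the end of Section~\ref{sec:main}, let $D$ be an oriented graph with $r<T^3\ln^{4/13}T$. We seek a contradiction for large $T$, and all asymptotic notation refers to $T\to\infty$.
By Lemma~\ref{lem:WC}(1), we have $r=T^{3+o(1)}$ and $\ell=T^{4+o(1)}$.
Fix $H$ as in Lemma~\ref{lem:WC}(2), so that every CL subgraph $F$ of $H$ has
\begin{equation}\label{eq:M}
\ln M(F)=O(T^2\ln^{4/13}T)=o(T^2\ln T).
\end{equation}
Put
\[
t=\lfloor T/20\rfloor\qquad\text{and}\qquad m=\lceil T\ln^{0.31}T\rceil.
\]
Since $4/13<0.31$, we have
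\begin{equation}\label{eq:gain}
r^2/(mt)=o(\ell).
\end{equation}

\begin{definition}
Let $F$ be a CL subgraph of $H$. A \emph{layer} of $F$ is a non-empty extendable set of $F$ in which every vertex has more than $T^{2.1}$ out-neighbors in $X_F$.
A \emph{run} from $F$ is a sequence $U_1,\dots,U_t$ such that $U_i$ is a layer of $F_i$, where $F_1=F$ and $F_{i+1}=F_i-N_{F_i}^+[U_i]$.
\end{definition}

The layers of a run are disjoint, each of them is also a layer of $F$, and the run deletes at most $tr\le0.05\ell$ vertices of $X$.
By Lemma~\ref{lem:WC}(3) with $s=T^{2.1}+1$, we can delete all vertices of $X_F$ with at most $T^{2.1}$ out-neighbors in $X_F$ while losing only $rT^{0.9+o(1)}$ vertices of $X$.
Hence every CL subgraph $F$ of $H$ has a CL subgraph $G$ such that
\begin{equation}\label{eq:clean}
|X_G|\ge|X_F|-0.01\ell,\quad\text{and every non-empty extendable set of $G$ is a layer of $F$.}
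\end{equation}

The next lemma confines the out-neighbors of a run to small containers, in the spirit of the Kleitman--Winston method (see~\cite{Samotij}).
Identifying the layer of a vertex from a few sampled out-neighbors is an idea of Wang and Chen~\cite[Lemma 3.1]{WC}.

\begin{lemma}\label{lem:containers}
Let $\cY$ be a family of subsets of $X$ of size at most $b$, and let $1\le k\le r$.
There is a family $\cR$ of at most $|\cY|\exp(T^{1.91})$ sequences $(B_1,\dots,B_t)$ of subsets of $X$, each subset of size at most $20br/(kt)$, with the following property.
For every run $U_1,\dots,U_t$ and every $Y\in\cY$, some sequence in $\cR$ satisfies
\begin{equation}\label{eq:container}
N^+[u]\cap X\subseteq B_i\quad\text{for all but at most $k$ vertices }u\in U_i\cap Y
\end{equation}
for at least $0.9t$ indices $i$.
\end{lemma}
\begin{proof}
Put $p=\lceil rT^{-2.1}\ln(\ell+1)\rceil$ and $a=\lceil r/k\rceil\le2r/k$.
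We define one sequence for each $Y\in\cY$ and each choice of $p$-tuples $L_1,\dots,L_t$ from $X$. There are $\ell^{pt}\le\exp(T^{1.91})$ such choices of tuples.

Let $Y_i$ be the set of $u\in Y$ for which $i$ is the last index such that $L_i$ contains an out-neighbor of $u$.
Start with $B_i=\emptyset$ and go through the vertices $u\in Y_i$ in a fixed order.
If $N^+[u]\cap X$ has at least $a$ vertices outside the current $B_i$, call $u$ \emph{big} and add $a$ of them to $B_i$. Otherwise add all of them.
An extendable set contains at most $r/a\le k$ big vertices of $Y_i$, since they dominate disjoint subsets of $X$ of size $a$.
All other $u\in Y_i$ have $N^+[u]\cap X\subseteq B_i$.
The sets $Y_i$ are disjoint, so $\sum_i|B_i|\le ab\le2br/k$.
Thus at most $0.1t$ of the sets $B_i$ are larger than $20br/(kt)$, and we replace those by $\emptyset$.

Given a run, it remains to choose the tuples so that $U_i\cap Y\subseteq Y_i$ for all $i$.
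The set $N_{F_i}^+[U_i]\cap X$ has at most $r$ vertices, and it contains more than $T^{2.1}$ out-neighbors of each $u\in U_i$.
A random $p$-tuple from this set misses the out-neighbors of a given $u\in U_i$ with probability at most $1/(\ell+1)$.
So some such tuple $L_i$ contains an out-neighbor of every $u\in U_i$.
For $i'>i$, the tuple $L_{i'}$ lies in $F_{i+1}$, and therefore contains no out-neighbor of $U_i$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}\label{sec:main}

We first use Lemma~\ref{lem:acyclic} to find layers whose out-neighbors escape a random container.
The probability bound we get is too weak for a union bound over all maximal quasi-kernels, but it does handle all extendable sets of size at most $T^{1.9}$.
This yields runs that can only be dominated by many vertices (Lemma~\ref{lem:run}).
The quasi-kernels that dominate these runs will then violate Lemma~\ref{lem:containers}.

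A \emph{marked layer} is a layer $U$ of size $m$, together with distinct vertices $u^*\in N^+[u]\cap X$ for $u\in U$.
A set $B$ \emph{catches} it if $u^*\in B$ for at least $m/20$ vertices $u\in U$.
Size bounds on random sets are understood to hold for every outcome.

\begin{lemma}\label{lem:marked}
Let $F$ be a CL subgraph of $H$ with $|X_F|\ge0.58\ell$. Let $B$ and $B'$ be random subsets of $X$ with $|B|\le10^{-6}\ell$ and $|B'|\le T^{3.9}$.
Then $F$ has a marked layer that $B$ catches with probability at most $\exp(-T^{0.95})$, and that $B'$ catches with probability at most $\exp(-T\ln T)$.
\end{lemma}
\begin{proof}
Take $G$ as in~\eqref{eq:clean}. Each vertex of $X$ has at most $r$ out-neighbors in $X$, so at least half of the vertices of $D[X_G]$ have degree at most $4r$ there.
Fix $\lceil\ell/4\rceil$ of them. Put $\Delta=\lceil T^{0.01}\rceil$, and form $W$ by keeping each fixed vertex independently with probability $\Delta/(8r)$.
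We claim that $W$ has the following properties with probability $1-o(1)$.
\begin{enumerate}[(i),noitemsep]
\item $|W|\ge T\Delta/40$, and $D[W]$ has maximum degree at most $\Delta$.
\item No extendable set of size at most $m$ dominates $10m$ vertices of $W$.
\item $\Prob_B\big(|B\cap W|>T\Delta/(4\cdot10^6)\big)\le e^{-T}$.
\item $\Prob_{B'}\big(|B'\cap W|\ge m/20\big)\le e^{-T\ln T}$.
\end{enumerate}
For (i), the mean of $|W|$ is at least $T\Delta/32$ and the mean degrees are at most $\Delta/2$, so Chernoff's inequality applies.
For (ii), there are at most $(\ell+1)^m\le T^{5m}$ sets to consider. Each dominates at most $\Delta/8$ vertices of $W$ on average,
so by~\eqref{eq:tails} it violates (ii) with probability at most $T^{-9m}$.
For fixed outcomes of $B$ and $B'$, the means of $|B\cap W|$ and $|B'\cap W|$ are at most $T\Delta/(8\cdot10^6)$ and $T^{0.92}$.
By~\eqref{eq:tails}, the events in (iii) and (iv) have probability at most $e^{-2T}$ and $T^{-m/300}\le e^{-2T\ln T}$ over the choice of $W$.
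Markov's inequality now gives (iii) and (iv).

Fix such a set $W$. Apply Lemma~\ref{lem:acyclic} to $D[W]$ with $k=10m$ and with the random set $B\cap W$, replaced by $\emptyset$ on the event in (iii).
The hypotheses hold by (i), since $0.31<0.32$. We get an acyclic set $S\subseteq W$ of size $10m$ with
\[
\Prob\big(|S\cap B|\ge m/25\big)\le2\exp\big(-m/(100\Delta^3)\big)+e^{-T}\le\exp(-T^{0.95}).
\]
By Lemma~\ref{lem:CL}, some quasi-kernel of $G$ dominates $S$. Take a minimal subset of it that still dominates $S$.
Each vertex $u$ of this subset dominates some $u^*\in S$ that no other vertex of the subset dominates.
By (ii), the subset has more than $m$ vertices. Any $m$ of them form a marked layer of $F$, and (iv) gives the bound for $B'$.
\end{proof}

Next, we make the layer itself avoid a prescribed set.

\begin{lemma}\label{lem:avoid}
Let $F$ be a CL subgraph of $H$ with $|X_F|\ge0.64\ell$. Let $B$ be a random subset of $X$ with $|B|\le10^{-6}\ell$, and let $A\subseteq X$ have size at most $T^{3.3}$.
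Then $F$ has a marked layer $U$ with $|U\cap A|\le m/10$ that $B$ catches with probability at most $\exp(-T^{0.95})$.
\end{lemma}
\begin{proof}
As long as some quasi-kernel of the current digraph dominates more than $T^{2.7}$ of the remaining vertices of $A$, perform a CL step at it.
This stops after at most $T^{0.6}$ steps, at a digraph $F_1$ with $|X_{F_1}|\ge0.63\ell$.

Let $\cY$ consist of the sets $N_{F_1}^+[K]\cap A$, where $K$ is a maximal quasi-kernel of $F_1$.
Apply Lemma~\ref{lem:containers} with $b=T^{2.7}$ and $k=m/20$.
The containers have size at most $T^{3.7+o(1)}$, and $\ln|\cR|=o(T^2\ln T)$ by~\eqref{eq:M}.
Build a run of marked layers $U_1,\dots,U_t$ from $F_1$ by the reweighting rule, starting from the uniform law on $\cR$, with $q=\exp(-T\ln T)$.
In step $i$ we use Lemma~\ref{lem:marked}, with the given $B$ and with $B'$ the $i$-th entry of the random sequence.
By~\eqref{eq:catches}, each sequence in $\cR$ has only $o(t)$ indices $i$ such that $B_i$ catches $U_i$.

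Each $U_i$ is a marked layer of $F$ with the required bound for $B$. Suppose that $|U_i\cap A|>m/10$ for all $i$.
By Lemma~\ref{lem:CL}, a maximal quasi-kernel of $F_1$ dominates all the layers, so some $Y\in\cY$ contains every $U_i\cap A$.
For this $Y$, condition~\eqref{eq:container} implies that $B_i$ catches $U_i$. Some sequence satisfies it for at least $0.9t$ indices, a contradiction.
\end{proof}

The following lemma is where we use~\eqref{eq:gain}, and hence the extra size of our acyclic sets.

\begin{lemma}\label{lem:run}
Let $F$ be a CL subgraph of $H$ with $|X_F|\ge0.69\ell$, and let $R$ be a random subset of $X$ with $|R|\le T^{3.2}$.
Then there is a run from $F$ whose union $P$ has the following properties.
\begin{enumerate}[(a),noitemsep]
\item Every extendable set of $D$ of size at most $T^{1.9}$ dominates less than half of $P$.
\item $\Prob\big(|P\cap R|\ge|P|/2\big)\le T^{-t/30}$.
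\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cY$ consist of the sets $N^+[K]\cap X$, where $K$ is extendable and $|K|\le T^{1.9}$.
Apply Lemma~\ref{lem:containers} with $b=r$ and $k=m/20$.
Then $\ln|\cR|\le2T^{1.91}$, and the containers have size $o(\ell)$ by~\eqref{eq:gain}.

We build a run of marked layers $U_1,\dots,U_t$ using two reweighting rules at once.
The first starts from the uniform law on $\cR$, has $q_1=\exp(-T^{0.95})$, and counts the indices $i$ such that $B_i$ catches $U_i$.
The second starts from the law of $R$, has $q_2=10T^{-0.1}$, and counts the indices with $|U_i\cap R|\ge m/5$.
In step $i$, let $A$ be the set of vertices that lie in $R$ with probability at least $T^{-0.1}$ under the second reweighted law. Then $|A|\le T^{3.3}$.
Choose $U_i$ by Lemma~\ref{lem:avoid}, with $B=B_i$ drawn from the first reweighted law.
Under the second law, $|(U_i\setminus A)\cap R|$ has mean at most $mT^{-0.1}$.
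As $|U_i\cap A|\le m/10$, Markov's inequality shows that $|U_i\cap R|\ge m/5$ has probability at most $q_2$. So $U_i$ is a valid choice for both rules.

We have $|P|=tm$. If some $Y\in\cY$ contained half of $P$, then at least $4t/9$ layers would have more than $m/10$ vertices in $Y$.
By~\eqref{eq:container}, some sequence in $\cR$ would catch at least $4t/9-t/10$ layers.
But~\eqref{eq:catches} allows only $O(T^{0.96})$. This proves (a).

If $R$ contains half of $P$, then at least $3t/8$ layers have $|U_i\cap R|\ge m/5$.
By~\eqref{eq:reweight}, this has probability at most $2^tq_2^{3t/8}\le T^{-t/30}$. This proves (b).
\end{proof}

We can now finish the proof of Proposition~\ref{prop:main}.
Let $\cY$ consist of the sets $N_H^+[K]\cap X$, where $K$ is a maximal quasi-kernel of $H$.
Apply Lemma~\ref{lem:containers} with $b=r$ and $k=T^{1.9}$.
The containers have size at most $T^{3.1+o(1)}$, and $\ln|\cR|=o(T^2\ln T)$ by~\eqref{eq:M}.

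We build a run $U_1,\dots,U_t$ from $H$ by the reweighting rule, starting from the uniform law on $\cR$, with $q=T^{-t/30}$.
In step $i$, the current digraph $F_i$ has $|X_{F_i}|\ge0.7\ell$. Take a CL subgraph $G$ of $F_i$ as in~\eqref{eq:clean}.
Apply Lemma~\ref{lem:run} to $G$, with $R=B_i$ drawn from the reweighted law, and call the resulting set $P_i$.
By Lemma~\ref{lem:CL}, some quasi-kernel $U_i$ of $G$ dominates $P_i$. It is a layer of $F_i$, and we continue with $F_i-N_{F_i}^+[U_i]$.
Here a sequence catches step $i$ if $B_i$ contains at least half of $P_i$.
By Lemma~\ref{lem:run}(b) and~\eqref{eq:catches}, every sequence in $\cR$ catches $o(t)$ steps.

On the other hand, Lemma~\ref{lem:CL} gives a set $Y\in\cY$ that contains all the layers $U_i$.
Take the sequence provided by Lemma~\ref{lem:containers}, and an index $i$ for which~\eqref{eq:container} holds.
By Lemma~\ref{lem:run}(a), the at most $T^{1.9}$ exceptional vertices of $U_i$ dominate less than half of $P_i$.
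The rest of $P_i$ is dominated by the other vertices of $U_i$, and so lies in $B_i$.
Thus this sequence catches at least $0.9t$ steps. This contradiction proves Proposition~\ref{prop:main}.

\subsection{Proof of Lemma~\ref{lem:acyclic}}\label{sec:acyclic}

We choose a random acyclic set and resample it inside one neighborhood.
For independent sets, this method is due to Shearer~\cite{Shearer} and Alon~\cite{Alon}; see also~\cite{DJPR}.
To make acyclicity a local condition, we certify it by integer labels, and we refine the set of labels in many rounds.

\paragraph{A penalty for meeting $B$}
Put $\varepsilon=10^{-3}$ and $\tau=\Delta^{-3}$. For $S\subseteq V(G)$ and $u\in V(G)$, define
\[
\Phi(S)=\frac1\tau\ln\E_B\,e^{\tau|S\cap B|}\qquad\text{and}\qquad
p_S(u)=\frac{\E_B\big[\mathbf 1_{u\in B}\,e^{\tau|S\cap B|}\big]}{\E_B\,e^{\tau|S\cap B|}}.
\]
Then $\Phi\ge0$ and $\sum_up_S(u)\le\varepsilon n/64$.
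If $I$ is disjoint from $S$ and $|I|\le\Delta+1$, then $p_S(u)\le2p_{S\cup I}(u)$ for all $u$, and
\begin{equation}\label{eq:increment}
\sum_{u\in I}p_S(u)\le\Phi(S\cup I)-\Phi(S)\le\sum_{u\in I}p_S(u)+\tau|I|^2.
\end{equation}
The lower bound is Jensen's inequality, and the upper bound follows from $e^z\le1+z+z^2$ on $[0,1]$.

Put $g_0=\lceil\ln^{0.32}\Delta\rceil$. It suffices to find an acyclic set $S^*$ with $|S^*|\ge g_0n/\Delta$ and $\Phi(S^*)\le\varepsilon|S^*|$.
Indeed, Markov's inequality then gives $\Prob(|S^*\cap B|>2\varepsilon|S^*|)\le e^{-\varepsilon\tau k}$.
For any other outcome of $B$, a random $k$-subset of $S^*$ has at least $4\varepsilon k$ vertices in $B$ with probability at most $e^{-2\varepsilon k/3}$, by~\eqref{eq:tails}.
By averaging, some $k$-subset satisfies the lemma.

Suppose that there is no such $S^*$. Then
\begin{equation}\label{eq:assume}
\Phi(S)\ge\varepsilon\big(|S|-g_0n/\Delta\big)\qquad\text{for every acyclic set }S.
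\end{equation}

\paragraph{Labelings}
Put
\[
g=28g_0,\qquad j=4g,\qquad\lambda=\Delta^{-1/4},\qquad\beta=\frac{2\ln\Delta}{\varepsilon},\qquad\theta=\Delta^{-1/(100g)}.
\]
An \emph{$L$-labeling} is a set $S\subseteq V(G)$ with labels from $\{1,\dots,L\}$ such that the label strictly decreases along each edge inside $S$.
In particular, $S$ is acyclic. The \emph{weight} of the labeling is $\lambda^{|S|}e^{-\beta\Phi(S)}$.
Let $Z_L\ge1$ be the total weight of all $L$-labelings.
For $L\le1/\lambda$, inequality~\eqref{eq:assume} gives
\begin{equation}\label{eq:upper}
\sum_{L\text{-labelings}}\Delta^{|S|}\lambda^{|S|}e^{-\beta\Phi(S)}
\le\Delta^{2g_0n/\Delta}\sum_{S\subseteq V(G)}\Delta^{-|S|}\le\Delta^{3g_0n/\Delta}.
\end{equation}
We will show that
\begin{equation}\label{eq:growth}
\ln Z_{jL}\ge\ln Z_L+\frac{n}{4\Delta}\ln\frac1\theta\qquad\text{whenever }jL\le1/\theta.
\end{equation}
Since $g^3\ln g=o(\ln\Delta)$, the number $L^*=j^{50g^2}$ is at most $1/\theta\le1/\lambda$.
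Applying~\eqref{eq:growth} $50g^2$ times then yields $\ln Z_{L^*}\ge3.5g_0(n/\Delta)\ln\Delta$, which contradicts~\eqref{eq:upper}.

To prove~\eqref{eq:growth}, split $\{1,\dots,jL\}$ into $L$ \emph{blocks} of $j$ consecutive labels.
In a $jL$-labeling, a \emph{tie} is an edge inside $S$ whose ends have labels in the same block. Let $\sigma$ be the number of vertices incident to ties.
Choose a $jL$-labeling at random, with probability proportional to its weight times $\theta^\sigma$.
The normalizing constant $Z'$ is at least $Z_L$, as we see by using only the first label of each block.
By Jensen's inequality, $Z_{jL}/Z'=\E\,\theta^{-\sigma}\ge\theta^{-\E\sigma}$. It therefore suffices to show that
\begin{equation}\label{eq:ties}
\E\,\sigma\ge n/(4\Delta).
\end{equation}
Note also that~\eqref{eq:upper} and Jensen's inequality give $\E|S|\le3g_0n/\Delta$.

\paragraph{Resampling a neighborhood}
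For a vertex $v$, put $I=S\cap N[v]$ and $S_v=S\setminus N[v]$.
Call $v$ \emph{good} if no tie joins $I$ to $S_v$, and $p_{S_v}(v)\le\varepsilon/8$.
Condition on $S_v$, on its labels, and on $v$ being good. We claim that, under this conditioning,
\begin{equation}\label{eq:local}
\Delta\,\Prob(v\in I)+\E|I|\ge g.
\end{equation}

For $u\in N[v]$, let $A_u$ be the set of blocks that lie strictly above the blocks of all out-neighbors of $u$ in $S_v$, and strictly below those of all in-neighbors of $u$ in $S_v$.
Note that $A_v$ contains every block.
The possible outcomes are exactly the labelings of sets $I\subseteq N[v]$ in which each $u\in I$ has its label in a block from $A_u$.
Put $w_u=\lambda e^{-\beta p_{S_v}(u)}\le1$. As $v$ is good, $w_v\ge\Delta^{-1/2}$.
Scale the conditional probabilities so that the outcome $I=\emptyset$ has mass $1$, and let $Z$ be the total mass.
By~\eqref{eq:increment} and $\beta\tau(\Delta+1)^2\le\ln2$, the mass of any outcome lies between
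\[
\tfrac12\,\theta^{|I|}\prod_{u\in I}w_u\qquad\text{and}\qquad\prod_{u\in I}w_u.
\]

If $Z\le\Delta^{1/4}$, then the outcomes with $I=\{v\}$ give $\Prob(v\in I)\ge\frac12\theta\Delta^{-3/4}\ge g/\Delta$, and~\eqref{eq:local} holds.
So let $Z>\Delta^{1/4}$, and put $\mu=j\sum_{u\in N[v]}|A_u|w_u$.
The outcomes with $|I|<2g$ have total mass at most
\[
\sum_{i<2g}\mu^i/i!\le e\max(1,\mu)^{2g}.
\]
It is enough to show that this is at most $Z/2$, because then $\E|I|\ge g$.
This is clear if $\mu\le\Delta^{1/(9g)}$, so let $\mu>\Delta^{1/(9g)}$.

Put $J=2^j$. Each of $jL$, $J$ and $1/\theta$ is at most $\Delta^{1/(100g)}$, so their product is at most $\mu^{1/3}$.
For some block, the set $V'$ of vertices $u\in N[v]$ with this block in $A_u$ satisfies
\[
\mu':=\sum_{u\in V'}w_u\ge\frac{\mu}{jL}\ge J^2.
\]
Draw $J$ vertices from $V'$ independently, with probabilities $w_u/\mu'$. They are distinct with probability at least $1/2$.
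In that case some $j$ of them form an acyclic set, because $G$ is oriented and every tournament on $2^j$ vertices has a transitive subtournament on $j$ vertices.
A union bound over the positions of these $j$ vertices gives
\[
\sum_{I}\prod_{u\in I}w_u\ge\tfrac12(\mu'/J)^j,
\]
where $I$ ranges over the acyclic $j$-subsets of $V'$. Each such $I$ can be labeled within the chosen block. Therefore
\[
Z\ge\tfrac14(\theta\mu'/J)^j\ge\tfrac14\mu^{8g/3}\ge2e\mu^{2g},
\]
where the last step uses $\mu^{2g/3}>\Delta^{2/27}$. This proves~\eqref{eq:local}.

\paragraph{Counting ties}
We remove the conditioning and sum~\eqref{eq:local} over all $v$. This shows that the expected number of good vertices is at most
\[
(2\Delta+1)\,\E|S|/g\le7g_0n/g=n/4.
\]
If $v$ is not good, then either $N[v]$ contains a vertex incident to a tie, or $p_S(v)>\varepsilon/16$.
The first case covers at most $(\Delta+1)\sigma$ vertices, and the second at most $n/4$.
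Hence $(\Delta+1)\,\E\,\sigma\ge n/2$. This gives~\eqref{eq:ties} and completes the proof of Lemma~\ref{lem:acyclic}.

\section{From Large to Small Quasi-Kernels}

Spiro~\cite[Lemma 3.4]{Spiro2} states his reduction for bounds that are pure powers of $n$.
We repeat his argument in order to keep track of the logarithm.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $Q$ be a smallest quasi-kernel of the source-free digraph $D$. Put $f=n-|Q|\ge1$ and $Z=V(D)\setminus N^+[Q]$, so that $|Z|\le f$.
Choose $Q_1\subseteq Q$ with $N^+(Q_1)=N^+(Q)$ and $|Q_1|\le f$, and put $Q_2=Q\setminus Q_1$.
Every $v\in Q_2$ has an in-neighbor, which is not in $Q$.
It is not in $N^+(Q)$ either, since otherwise $Q\setminus\{v\}$ would be a quasi-kernel. So it lies in $Z$.

For a quasi-kernel $K$ of $D[Z]$, let $C_K$ be the set of vertices of $Q_2$ at distance at most two from $K$. The set
\[
K\cup\big(Q_1\setminus N^+(K)\big)\cup(Q_2\setminus C_K)
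\]
is independent. It reaches $Z$ and $Q_2$ within two steps. It also dominates $Q_1$, and so reaches $N^+(Q)$ within two steps.
It is thus a quasi-kernel, and the minimality of $|Q|$ gives $|C_K|\le|K|\le f$.

By Theorem~\ref{thm:large}, there are $O(f^{1/4}/\ln^{1/13}(f+1))$ quasi-kernels $K$ of $D[Z]$ that together dominate $Z$; this is trivial if $|Z|\le1$.
The corresponding sets $C_K$ cover $Q_2$. Hence
\[
n=f+|Q_1|+|Q_2|=O\big(f^{5/4}/\ln^{1/13}(f+1)\big).
\]
This forces $\ln(f+1)=\Omega(\ln n)$, and then $f=\Omega(n^{4/5}\ln^{4/65}n)$.
\end{proof}

\end{document}
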